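\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Price of Anarchy\\ in Concave Contribution Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study network contribution games, in which players divide a
  limited amount of effort among their incident edges and collect the
  rewards that these edges produce. Anshelevich and Hoefer proved that
  with concave rewards every pairwise equilibrium attains at least
  half of the optimal welfare. We give a short proof of this theorem.
  Each player splits its equilibrium utility among its edges by an
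  explicit formula, and one deviation per edge shows that the share of
  some endpoint covers the reward of the edge in the optimum. The
  proof needs concavity only in each coordinate separately. It also
  yields the known bound for convex rewards, and a small modification
  gives a tight bound of $k$ for concave projects with up to $k$
  participants, a case that Anshelevich and Hoefer left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Effort that an agent spends on one collaboration is not available for
another. When all agents make this trade-off selfishly, a valuable
collaboration may be neglected because neither partner can get it
started alone. How much of the resulting loss is avoided if partners
can coordinate in pairs? Anshelevich and Hoefer~\cite{AH} introduced
network contribution games to study such questions. Their main
efficiency theorem says that, under diminishing returns, every state
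that is stable against pairs achieves at least half of the best
possible welfare.

In this paper we derive their theorem from a single inequality per
edge. We first recall the model, and then explain how our argument
differs from theirs.

\subsection{Network Contribution Games}
\label{sec:model}

The players are the vertices of a finite simple graph $G=(V,E)$.
Player $v$ has a budget $B_v\ge0$ and a set $E_v$ of incident edges.
Its \emph{strategies} are the vectors $s_v\in\R_{\ge0}^{E_v}$ with
$\sum_{e\in E_v}s_v(e)\le B_v$, and a \emph{state} $s$ consists of one
strategy for each player. We write $(r_v,s_{-v})$ for the state
obtained from $s$ when $v$ alone switches to $r_v$, and $\one_e$ for
the unit vector of edge $e$.

Each edge $e=\{u,v\}$ has a \emph{reward function}
$f_e:\R_{\ge0}^2\to\R_{\ge0}$ that is nondecreasing in both arguments.
We abbreviate $f_e(s_u(e),s_v(e))$ to $f_e(s)$. The \emph{utility} of
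$v$ and the \emph{social welfare} are
\[
  w_v(s)=\sum_{e\in E_v}f_e(s)
  \qquad\text{and}\qquad
  w(s)=\sum_{v\in V}w_v(s)=2\sum_{e\in E}f_e(s).
\]
A state is a \emph{pairwise equilibrium} if no set of one or two
players can change strategies so that each of them strictly gains. The
\emph{price of anarchy} is at most $\rho$ if $w(t)\le\rho\,w(s)$ for
every pairwise equilibrium $s$ and every state $t$.

A function is \emph{coordinate-concave} if it is concave in each
argument when the others are held fixed; \emph{coordinate-convex} is
defined likewise. All concave functions are coordinate-concave,
including the minimum effort rewards $h(\min(x,y))$ with $h$ concave
and nondecreasing. We do not assume that rewards are symmetric,
continuous or differentiable.

\subsection{Results and Contribution}
\label{sec:results}

In Section~\ref{sec:concave} we prove that the price of anarchy is at
most 2 for coordinate-concave rewards (Theorem~\ref{thm:concave}).
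This is Theorem~3.1 of~\cite{AH} in the stronger form of their
Corollary~3.2.\footnote{Statement numbers refer to the arXiv version
of~\cite{AH}.}

The original proof raises the contributions on an edge to their
optimal levels and charges the edge to an endpoint that rejects this
move. We keep that idea. The work in~\cite{AH} lies in paying for the
charges. The authors introduce the least cost at which a player can
withdraw a given amount of effort, and use the superadditivity of this
cost to merge the charges to each player. They then sort the edges into
four classes and track how often each class is counted.

Two choices make these steps unnecessary. First, a player finances a
deviation by withdrawing the \emph{same fraction} of its surplus from
every edge. The bound on its loss is then linear in this fraction and
comes directly from the definition of concavity. Second, we charge the
\emph{whole} optimal reward of an edge to one endpoint, where~\cite{AH}
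charges the excess over the equilibrium reward. No gains on some edges
have to be offset against losses on others, and the factor 2 comes
only from $w(t)=2\sum_e f_e(t)$.

Section~\ref{sec:convex} observes that the same proof gives the bound
of 2 for coordinate-convex rewards, which has a separate proof
in~\cite{AH}. Section~\ref{sec:general} treats projects with up to $k$
participants. For these, Anshelevich and Hoefer obtain a bound of $k$
in convex cases and list concave rewards among their open
problems~\cite[Sections~8 and~9]{AH}. We show that the price of
anarchy for coordinate-concave rewards is exactly $k$
(Theorem~\ref{thm:general} and Example~\ref{ex:general}). None of our
proofs relies on an outside result.

\subsection{Related Work}
\label{sec:related}

The closest work is~\cite{AH}, and we owe it two ideas beyond the one
named above. Its proof for convex rewards (Theorem~2.9) finds a
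\emph{witness} for an edge, an endpoint whose utility covers the
optimal reward of that edge. Its duality proof for linear minimum
effort games (Theorem~4.1) spreads the utility of a player evenly over
its budget. Our shares combine the two, so that one player can be a
witness for many edges with nonlinear rewards. For the related factor
of 2 in stable matching, see Anshelevich, Das and Naamad~\cite{ADN}.

Comparing a local optimum with another solution through their common
part is a standard technique in the analysis of local search. Lee,
Mirrokni, Nagarajan and Sviridenko~\cite{LMNS} use it for submodular
objectives. That literature also makes routine use of independent
rounding, as we do in Section~\ref{sec:general}. Our welfare function
need not be submodular, as the reward $\min(x,y)$ shows.

Bachrach, Syrgkanis, Tardos and Vojnovi\'c~\cite{BSTV} use coalitional
smoothness to prove a bound of 2 for \emph{strong} equilibria of
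contribution games with increasing rewards. Their argument needs
deviations by arbitrarily large coalitions, so it does not apply to
pairwise equilibria. Pairwise equilibria have been studied with
friendship and unequal reward sharing by Anshelevich, Bhardwaj and
Hoefer~\cite{ABH}, and with altruism inside groups by Han, Soloviev
and Wang~\cite{HSW}, in both cases for coordinate-convex rewards. We
are not aware of another proof of the concave theorem, or of an
earlier proof of Theorem~\ref{thm:general}.

\section{Concave Reward Functions}
\label{sec:concave}

To compare an equilibrium $s$ with a state $t$, imagine that a player
withdraws all effort that exceeds its level in $t$. The reward that
survives on an edge is credited to that edge. The reward that is lost
is credited to the edges where $t$ asks for more effort, in proportion
to the amount they lack.

\begin{theorem}[Anshelevich and Hoefer]
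  \label{thm:concave}
  If all reward functions are coordinate-concave, then $w(t)\le2w(s)$
  for every pairwise equilibrium $s$ and every state $t$.
\end{theorem}

\begin{proof}
  For each player $v$ let $r_v=\min(s_v,t_v)$, taken edge by edge, and
  let $L_v=w_v(s)-w_v(r_v,s_{-v})\ge0$ be its loss from cutting back
  to $r_v$. Put $\Delta_v=\sum_{e\in E_v}(t_v(e)-r_v(e))$ and
  $p_v(e)=(t_v(e)-r_v(e))/\Delta_v$, with $p_v(e)=0$ if $\Delta_v=0$.
  Define the \emph{share} of $v$ on $e\in E_v$ as
  \[
    y_v(e)=f_e(r_v,s_{-v})+p_v(e)L_v .
  \]
  The shares of $v$ are nonnegative and sum to at most
  $w_v(r_v,s_{-v})+L_v=w_v(s)$. It therefore suffices to show that
  \begin{equation}
    \label{eq:witness}
    \text{every edge $e$ has an endpoint $v$ with } f_e(t)\le y_v(e),
  \end{equation}
  since then $w(t)=2\sum_e f_e(t)\le2\sum_v w_v(s)=2w(s)$.

  Fix $e$ and let $U=\{v\in e: s_v(e)<t_v(e)\}$. If $U$ is empty, then
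  $f_e(t)\le f_e(r_v,s_{-v})\le y_v(e)$ for either endpoint $v$, by
  monotonicity. Otherwise, let $s'$ arise from $s$ when each $v\in U$
  switches to
  \begin{equation}
    \label{eq:deviation}
    s'_v=(1-p_v(e))\,s_v+p_v(e)\,(r_v+\Delta_v\one_e).
  \end{equation}
  This is a convex combination of two strategies, because
  $r_v+\Delta_v\one_e$ has the same total effort as $t_v$. For
  $v\in U$ we have $r_v(e)=s_v(e)$, and hence $s'_v(e)=t_v(e)$. Thus
  $f_e(s')\ge f_e(t)$. On an edge $g\ne e$ at $v\in U$ only the
  contribution of $v$ has changed, so concavity in that coordinate
  gives
  \begin{equation}
    \label{eq:loss}
    f_g(s)-f_g(s')\le p_v(e)\bigl(f_g(s)-f_g(r_v,s_{-v})\bigr).
  \end{equation}
  Summing over $g$, we see that $v$ loses at most $p_v(e)L_v$ outside
  $e$. As $s$ is a pairwise equilibrium, some $v\in U$ does not gain
  from the switch. For this player,
  \[
    f_e(t)\le f_e(s')\le f_e(s)+p_v(e)L_v=y_v(e),
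  \]
  where the equality uses $r_v(e)=s_v(e)$. This
  proves~\eqref{eq:witness}.
\end{proof}

Note that~\eqref{eq:witness} is a local strengthening of the theorem.
Each edge can be assigned to one of its endpoints so that the
equilibrium utility of every player is at least the total reward in
$t$ of the edges assigned to it. The following example from~\cite{AH}
shows that the factor 2 cannot be lowered.

\begin{example}
  \label{ex:path}
  Take a path with three edges and unit budgets. The middle edge has
  reward $(1+\varepsilon)\min(x,y)$, where $\varepsilon>0$, and the
  outer edges have reward $\min(x,y)$. If $z$ is the smaller
  contribution to the middle edge, an inner player earns at most
  $(1+\varepsilon)z+(1-z)=1+\varepsilon z$. If $z<1$, both inner
  players gain by moving all their effort to the middle. If $z=1$,
  they cannot gain, and the outer players earn nothing without them.
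  So the pairwise equilibria are exactly the states with $z=1$. They
  have welfare $2+2\varepsilon$, whereas full effort on the outer
  edges gives welfare 4.
\end{example}

\section{Convex Reward Functions}
\label{sec:convex}

Concavity was used only in~\eqref{eq:loss}, which holds for every
reward function when $p_v(e)=1$. With convex rewards we can arrange
for this to be the only case, using an observation
from~\cite[Claim~2.10]{AH} whose proof we include.

\begin{cor}[Anshelevich and Hoefer]
  \label{cor:convex}
  If all reward functions are coordinate-convex, then $w(t)\le2w(s)$
  for every pairwise equilibrium $s$ and every state $t$.
\end{cor}

\begin{proof}
  With the other strategies fixed, $w(t)$ is a convex function of
  $t_v$ on the simplex with vertices $0$ and $B_v\one_e$, $e\in E_v$.
  We can thus move the strategies in $t$ to such vertices, one player
  at a time, without decreasing $w(t)$. Now each $t_v$ is positive on
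  at most one edge, so $s_v(e)<t_v(e)$ implies $p_v(e)=1$.
  Then~\eqref{eq:loss} holds with equality, and the rest of the proof
  of Theorem~\ref{thm:concave} is unchanged.
\end{proof}

\section{General Contribution Games}
\label{sec:general}

In a \emph{general contribution game}~\cite[Section~8]{AH}, $E$ is a
finite family of \emph{projects}, each a nonempty set of at most $k$
players. The reward $f_e$ is a nonnegative, nondecreasing function of
the $|e|$ contributions to $e$. Strategies and utilities are as
before, with $E_v$ the set of projects containing $v$, so that
$w(s)=\sum_e|e|f_e(s)$. A state is a \emph{setwise equilibrium} if no
nonempty subset of a project can change strategies so that all its
members strictly gain.

There is one new difficulty. Two projects may share several players,
so a deviating player can be hurt by the withdrawals of its partners.
We deal with this by holding a player liable for the entire possible
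loss on each project from which it withdraws.

\begin{theorem}
  \label{thm:general}
  If all reward functions of a general contribution game are
  coordinate-concave, then $w(t)\le k\,w(s)$ for every setwise
  equilibrium $s$ and every state $t$.
\end{theorem}

\begin{proof}
  Define $r_v$, $\Delta_v$ and $p_v$ as in the proof of
  Theorem~\ref{thm:concave}, and let $r=(r_v)_{v\in V}$. For
  $g\in E_v$ put $\ell_v(g)=f_g(s)-f_g(r)\ge0$ if $r_v(g)<s_v(g)$, and
  $\ell_v(g)=0$ otherwise. The losses and shares are now
  \[
    L_v=\sum_{g\in E_v}\ell_v(g),
    \qquad
    y_v(e)=f_e(s)-\ell_v(e)+p_v(e)L_v .
  \]
  Note that $f_e(s)-\ell_v(e)\ge f_e(r)\ge0$, and that the shares of
  $v$ again sum to at most $w_v(s)$. We show that every project $e$
  satisfies
  \begin{equation}
    \label{eq:cover}
    f_e(t)\le\sum_{v\in e}y_v(e).
  \end{equation}
  Summing over $e$ then gives $w(t)\le k\sum_e f_e(t)\le k\,w(s)$.

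  Let $U=\{v\in e:s_v(e)<t_v(e)\}$. If $U$ is empty, then
  $f_e(t)=f_e(r)\le y_v(e)$ for each $v\in e$. Otherwise let the
  players in $U$ switch to the strategies~\eqref{eq:deviation}. As
  before, the resulting state $s'$ has $f_e(s')\ge f_e(t)$.

  To bound the loss on a project $g\ne e$, form a random set
  $R\subseteq U$ that contains each $u\in U$ independently with
  probability $p_u(e)$. Let $X$ be the state in which the players in
  $R$ follow $r$ and all others follow $s$. The contributions to $g$
  in $X$ are independent, and their means are the contributions in
  $s'$. Applying concavity to one coordinate at a time therefore gives
  $f_g(s')\ge\mathbb{E}f_g(X)$. Moreover, for every outcome of $R$,
  \[
    f_g(s)-f_g(X)\le\sum_{u\in R\cap g}\ell_u(g).
  \]
  Indeed, the left side is zero unless some $u\in R\cap g$ has
  $r_u(g)<s_u(g)$, and in that case it is at most
  $f_g(s)-f_g(r)=\ell_u(g)$. Taking expectations,
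  \[
    f_g(s)-f_g(s')\le\sum_{u\in U\cap g}p_u(e)\,\ell_u(g).
  \]
  Hence no player loses more than $\sum_{u\in U}p_u(e)L_u$ outside
  $e$. Some $v\in U$ does not gain from the switch, and so
  \[
    f_e(t)\le f_e(s')\le f_e(s)+\sum_{u\in U}p_u(e)L_u
    \le\sum_{u\in U}y_u(e).
  \]
  The last step holds because $U$ is nonempty and $\ell_u(e)=0$ for
  all $u\in U$. This proves~\eqref{eq:cover}.
\end{proof}

\begin{example}
  \label{ex:general}
  Example~\ref{ex:path} extends to every $k\ge2$. A central project
  has $k$ members and pays $1+\varepsilon$ times the minimum
  contribution. Each member also has a side project with $k-1$ new
  players, which pays the minimum contribution. All budgets are 1.
  Suppose the central players put all their effort into the central
  project. Each then earns its maximum possible utility
  $1+\varepsilon$, and the others can earn nothing without them. This
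  is a setwise equilibrium of welfare $(1+\varepsilon)k$, while full
  effort on the side projects gives welfare $k^2$. Thus
  Theorem~\ref{thm:general} is tight.
\end{example}

\section{Conclusions and Open Problems}
\label{sec:conclude}

The price of anarchy bounds for concave rewards, for convex rewards
and for larger concave projects all follow from the
deviation~\eqref{eq:deviation} and a division of utilities into
shares. These bounds concern equilibria, and a concave game need not
have a pairwise equilibrium~\cite[Section~3]{AH}. Our deviation is
defined at every state, stable or not. It would be interesting to know
whether it also yields a guarantee for the average welfare of natural
bilateral dynamics in games where they fail to converge.

\end{document}
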